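\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newcommand{\out}{\mathtt{out}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Strategyproof Allocation That Is Envy-Free up to One Item\\ for Almost All Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequential allocation in round-robin order is envy-free up to one item (EF1) for additive utilities, but an agent can nearly double her utility by misreporting. The best known mechanism that is truthful in expectation bounds envy only by $O(\sqrt n)$ items, and it too requires additive utilities. In this work, we show that manipulation can be ruled out while EF1 is kept for almost all agents. More precisely, for $n$ agents with \emph{arbitrary monotone preferences} and any number of items, we construct a randomized mechanism that is exactly strategyproof, leaves fewer than $n$ items unallocated, and is EF1 for each agent with probability $1-O(n^{-1/20})$. The guarantee holds at every profile: there is no prior, and items need not have copies. For additive utilities, we derive a mechanism that is truthful in expectation, allocates every item, and is envy-free up to two items for each agent with the same probability bound.
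\end{abstract}

\section{Introduction}

A rule for dividing indivisible items should be fair, should use the items, and should give nobody a reason to lie. Sequential allocation meets the first two requirements in a simple way. When agents with additive utilities pick in round-robin order, every item is used, and any envy disappears once one item is removed from the envied bundle. This property is called EF1~\cite{lipton,budish}.

The third requirement fails. One might hope that manipulating is too hard, or not worth the effort. Optimal manipulation is indeed NP-hard~\cite{aziz}. However, Flammini and Gilbert~\cite{fg} and Xiao and Ling~\cite{xl} showed that it is tractable for any fixed number of agents, and that the gain can approach a factor of~2. This leaves a more basic question: can another mechanism offer the same fairness and admit no profitable manipulation at all?

\paragraph{Related work on strategyproof fair allocation.}
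For deterministic mechanisms that allocate all items, Amanatidis et al.~\cite{abcm} gave a negative answer for two additive agents. Tao and Yang~\cite{ty} showed that, beyond additive utilities, deterministic EF1 mechanisms cannot even bound the multiplicative gain of a manipulator. Bu and Tao~\cite{bt} turned to randomization. For additive utilities, they obtained truthfulness in expectation with EF1 for two agents, and with envy of $O(\sqrt n)$ items for $n$ agents. Share-based guarantees were obtained in~\cite{bfm,mtw}, again for additive utilities.

Other positive results restrict the instance. Halpern et al.~\cite{hpz} assume that utilities are drawn at random. Following Budish~\cite{budish}, several papers treat general preferences in markets with many copies of each item, and obtain approximate or high-probability forms of strategyproofness~\cite{ab,ntv1,ntv2,eev}. The closest guarantee to ours is due to Nguyen et al.~\cite{ntv1}. In a large market with random arrivals, their mechanism is group-strategyproof up to one item, is EF1 for almost all agents, and approximately clears the market. Without copies, a large population is of no obvious help, since two agents may still compete for a few items that nobody else values.

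\paragraph{Our contribution.}
We show that a large population is nevertheless enough. Theorem~\ref{thm:main} gives an exactly strategyproof mechanism for arbitrary monotone preferences. It withholds fewer than $n$ items and, at every profile, is EF1 for each agent with probability tending to~1. The rate does not depend on the number of items. Theorem~\ref{thm:additive} allocates every item when utilities are additive, at the price of one more item of envy. Table~\ref{tab:summary} compares the guarantees. The bound of Bu and Tao holds in every outcome and ours do not, so we do not settle whether a mechanism that is truthful in expectation can be complete and EF1 in every outcome.

\begin{table}[h]
\centering\small
\caption{\label{tab:summary}Guarantees for $n$ agents and any number of items, at every profile.}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Round robin & Bu and Tao~\cite{bt} & Theorem~\ref{thm:main} & Theorem~\ref{thm:additive}\\
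\hline
Preferences & additive & additive & monotone & additive\\
Truthful & no & in expectation & for every risk attitude & in expectation\\
Unallocated items & none & none & fewer than $n$ & none\\
Envy, in items & 1 & $O(\sqrt n)$ & 1 & 2\\
Probability, per agent & 1 & 1 & $1-o(1)$ & $1-o(1)$\\
\hline
\end{tabular}
\end{table}

The mechanism arranges the items in random stacks, and agents compete for a stack by accepting a shorter prefix of it. Prefix length thus plays the role of money in minimum-price mechanisms~\cite{dg,sy}. Stacks are filled on demand, and their maximal lengths are raised until the items almost run out. The difficulty is that an agent may affect this stopping point: by keeping other bundles short, she leaves more items for herself. Our main technical result, Lemma~\ref{lem:influence}, shows that a few virtual copies of prefixes make this influence small, whatever she reports. The remaining influence can then be cancelled exactly.

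\section{Setting and Notations}

There are $n$ agents and $m$ items. Each agent $a$ reports a complete and transitive preference $\succeq_a$ over bundles, which is \emph{monotone}: $B\subseteq B'$ implies $B'\succeq_a B$. An allocation $\phi$ gives disjoint bundles to the agents. It is \emph{EF$k$ for $a$} if every bundle $\phi(b)$ has a subset $T$ of at most $k$ items such that $\phi(a)\succeq_a\phi(b)\setminus T$.

A mechanism maps each profile to a lottery over allocations. It is \emph{strategyproof} if, whatever the other reports, truthful reporting maximizes $\Pr[\phi(a)\succeq_a B]$ for every agent $a$ and bundle $B$. Truthful reporting then maximizes the expectation of every utility function representing $\succeq_a$. When agents report additive utilities, a mechanism is \emph{truthful in expectation} if truthful reporting maximizes expected utility.

We break ties between bundles in favor of the larger one, and then by a fixed order. Strategyproofness and EF$k$ for the refined preferences imply the same properties for the original ones. Hence we assume that preferences are strict. All constants in $O(\cdot)$ are absolute, and $x^+=\max(x,0)$.

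\section{A Matching Market on Stacks of Items}

\subsection{Stacks and Vouchers}

Consider $s$ stacks with $L$ positions each. A \emph{table} places an item or a blank at each position $(j,t)$, using no item twice. The \emph{prefix} $B(j,t)$ is the set of items at positions $(j,1),\ldots,(j,t)$.

A \emph{market} $M$ has a set of agents and two kinds of \emph{objects}.
\begin{itemize}
\item It has some of the stacks, at least as many as there are agents. Stack $j$ has a \emph{cap} $\kappa_j\in\{1,\ldots,L\}$, and offers each agent one \emph{contract} at each position $(j,t)$ with $t\le\kappa_j$.
\item It has a list of \emph{vouchers}. A voucher has an arbitrary position and a set of agents with access to it. It offers each of them one contract at that position.
\end{itemize}
The bundle of a contract at $(j,t)$ is $B(j,t)$. A voucher is therefore a virtual copy of a prefix; we explain in Section~\ref{sec:mechanism} how it is honored.

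An agent ranks her contracts by their bundles, then by larger $t$, then by smaller $j$. At a given position she ranks the vouchers first, in list order, and the stack last. So she prefers longer prefixes of a stack, and her contracts at one position are consecutive in her ranking. An object ranks its contracts by \emph{smaller} $t$, then by a fixed order of the agents.

A \emph{matching} gives one contract to each agent and at most one to each object. Objects are accordingly \emph{occupied} or \emph{vacant}. An agent \emph{wants} the contracts that she ranks above her own. A matching is \emph{fair} if no occupied object ranks a wanted contract above its own. It is \emph{stable} if, in addition, no contract of a vacant object is wanted. We write $\mu\preceq\nu$ if every agent present in both matchings weakly prefers $\nu$.

In \emph{deferred acceptance}, an agent without a contract proposes her best contract not yet rejected. The object keeps the better of this contract and its current one, if any, and rejects the other.

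\begin{fact}[\cite{gs,kc,hm}]\label{fact:da}
Deferred acceptance returns a stable matching $\out(M)$, independent of the order of proposals. Every fair matching $\mu$ satisfies $\mu\preceq\out(M)$. No agent obtains a better contract by changing her ranking.
\end{fact}

The second assertion is usually stated for stable $\mu$, but its proof only uses fairness. The first contract of $\mu$ to be rejected would lose to a contract that is wanted in $\mu$.

The \emph{length} $\ell_j$ of stack $j$ is the value $t$ of its contract in $\out(M)$, or $\kappa_j$ if it is vacant. Its \emph{depth} is $e_j=\min(\ell_j+1,\kappa_j)$. The \emph{size} of $M$ is $N(M)=\sum_j e_j$. By stability,
\begin{equation}\label{eq:core}
\text{nobody wants a contract of stack $j$ at a position $(j,t)$ with $t<\ell_j$.}
\end{equation}
This property is the source of EF1.

\begin{example}\label{ex:running}
Stack 1 contains $(i_1,i_2,i_3)$ and has cap 3. Stack 2 contains $i_4$ and has cap 1. The additive utilities for $(i_1,i_2,i_3,i_4)$ are $(1,5,1,2)$ for $a_1$ and $(5,1,1,2)$ for $a_2$, and ties favor $a_1$. The agents undercut each other on stack 1 until $a_2$ holds $\{i_1\}$, at which point $a_1$ takes $\{i_4\}$. Stack 1 has length 1 and depth 2. The outcome depends on $i_2$, but any other item could replace $i_3$.
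\end{example}

\begin{lemma}\label{lem:monotone}
Let $M'$ be obtained from $M$ by raising caps, adding objects and removing agents. Then $\out(M)\preceq\out(M')$, and no length or depth decreases. A vacant object stays vacant unless its cap is raised.
\end{lemma}
\begin{proof}
The restriction of $\out(M)$ to the remaining agents is fair in $M'$, which gives the first claim. Suppose that a stack became shorter, or that a vacant object with unchanged cap became occupied. Its new contract would exist in $M$ and be wanted in $\out(M)$, contradicting stability.
\end{proof}

Note that the comparison of lengths uses only $\out(M)\preceq\out(M')$ and the fact that caps do not decrease. It therefore also applies to markets with different access to the vouchers, once their outcomes are known to be ordered.

\subsection{Filling the Stacks on Demand}

For a vector $d$ with $1\le d_j\le\kappa_j$, let $M[d]$ be the market with caps $d$. Stack $j$ is \emph{tight} if $d_j<\kappa_j$ and its length in $M[d]$ is $d_j$. The next proof adapts the improvement cycles of Erdil and Ergin~\cite{ee}.

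\begin{lemma}\label{lem:local}
Let $e$ be the depth vector of $M$. If stack $j$ is tight, then $d_j<e_j$. If no stack is tight, then $\out(M[d])=\out(M)$ and $d\ge e$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:monotone}. Suppose that no stack is tight, and let $\mu=\out(M[d])$ and $\mu^*=\out(M)$. Stacks vacant in $\mu$ have $d_j=\kappa_j$, so $\mu$ is stable in $M$. Assume that the set $A$ of agents who strictly prefer $\mu^*$ is nonempty. An object held by $A$ in $\mu^*$ is occupied in $\mu$, by stability, and agents outside $A$ keep their contracts. So $A$ holds the same set $H$ of objects in both matchings.

For $o\in H$, let $x_o$ be the best contract for $o$ among those that agents of $A$ want in $\mu$. It exists and is at least as good for $o$ as its contract in $\mu^*$. No agent outside $A$ wants a contract that $o$ ranks above $x_o$, since she would also want it in $\mu^*$. Moreover, $x_o$ belongs to $M[d]$. Indeed, if $o$ is a stack with $d_j<\kappa_j$, then its holder wants the next longer prefix, which is available in $M[d]$.

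Map each $o\in H$ to the object held in $\mu$ by the agent of $x_o$. Along a cycle of this map, give each object $o$ the contract $x_o$. The result is a fair matching of $M[d]$ that some agent strictly prefers to $\mu$, contradicting Fact~\ref{fact:da}. Hence $\mu=\mu^*$. Finally, each stack has $d_j=\kappa_j$ or $\ell_j<d_j$, so $d\ge e$.
\end{proof}

To \emph{grow} $M$ from $d$, we repeatedly add 1 to $d_j$ for the first tight stack $j$. By default we start from the all-one vector. By Lemma~\ref{lem:local}, growth ends at the coordinatewise maximum of $d$ and $e$, and computes $\out(M)$. It inspects only the voucher prefixes and the positions up to the current vector. We can thus postpone choosing an item until its position is inspected.

A \emph{reading} is a procedure that adaptively chooses at most $m$ positions and fills each with a uniformly random unused item. Its \emph{output} is the partial table obtained. Any possible output with $u$ entries has probability $(m-u)!/m!$. We regard unread positions as blank. When a reading has other random inputs, we apply the next lemma with those inputs fixed.

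\begin{lemma}\label{lem:reading}
Let $P,Q$ be readings, and let $\mathcal B$ be a set of possible outputs of $Q$. Then
\[
\Pr[\text{the output of $P$ contains a member of $\mathcal B$}]\le\Pr[\text{the output of $Q$ is in $\mathcal B$}].
\]
\end{lemma}
\begin{proof}
It suffices to show that the output of $P$ contains a given partial table $\psi$ with $u\ge1$ entries with probability at most $(m-u)!/m!$. We use induction on $m$. If the first position read belongs to $\psi$, it must receive the right item, which has probability $1/m$, and we apply the bound for $(m-1,u-1)$. Otherwise it must receive an item outside $\psi$, which has probability $(m-u)/m$, and if $u<m$ we apply the bound for $(m-1,u)$.
\end{proof}

\section{An Upper Bound on the Influence of One Agent}

Until the proof of Theorem~\ref{thm:main}, we assume that $m\ge2n$ and that $n$ exceeds a sufficiently large absolute constant. Set
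\begin{gather*}
\delta=n^{-1/20},\qquad r=\lceil\delta n\rceil,\qquad s=n-4r,\qquad L=\lceil m/r\rceil,\qquad L_0=\lfloor m/(2n)\rfloor,\\
R=\lceil1/\delta\rceil,\qquad D=\lceil\delta^{-9}\rceil,\qquad \Delta=\lceil\delta^6m\rceil,\qquad y=m-10\Delta.
\end{gather*}
These values satisfy $L\le2\delta^{19}m$, $sL\le2m/\delta$, $DL\le\Delta$ and $RDL\le m$.

Our markets have $D$ vouchers, placed independently and uniformly among the $sL$ positions. Each agent is independently \emph{eligible} with probability $1/R$. Eligible agents have access to all vouchers, and the others to none.

Fix the agents, preferences, stacks and caps of a market $M^+$. Let $M^-$ be a market obtained from it by adding one agent, or by deleting one stack $j_0$. In the second case, all vectors $d$ below have $d_{j_0}=\kappa_{j_0}$, and this coordinate is ignored in $M^-$. The \emph{probe} of $(M^-,M^+)$ is the following reading.
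\begin{enumerate}
\item Read the voucher prefixes, and stack $j_0$ up to its cap if applicable.
\item Grow $M^-$ to its depth vector $e^-$, giving up if $\sum_jd_j$ exceeds $y$.
\item Grow $M^+$ from $e^-$ for at most $\Delta$ steps.
\end{enumerate}
The probe \emph{succeeds} if it makes all $\Delta$ steps. It reads at most $y+3\Delta$ positions.

\begin{lemma}\label{lem:influence}
The probe succeeds with probability at most $n^{-3}$.
\end{lemma}

The idea is that a long wave of undercutting passes many positions at which an eligible agent would accept a voucher, and one such voucher would end the wave. We cannot simply fix a table and follow the wave, since the $sL$ positions outnumber the items. We use instead a compression argument~\cite{lw}, followed by a counting argument in the style of~\cite{gw,cg}.

\begin{proof}
\textbf{Part 1: a successful probe yields many useful positions.}
A \emph{pattern} $\sigma$ assigns each voucher to an agent or to nobody. There are at most $(n+1)^D$ patterns. Let $M_\sigma$ be $M$ with each voucher accessible only to its assigned agent. This market does not depend on who is eligible. If $\sigma$ is the pattern of $\out(M[d])$, then
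\begin{equation}\label{eq:freeze}
\out(M[d])\preceq\out(M_\sigma[d'])\preceq\out(M[d'])\qquad\text{for all }d'\ge d.
\end{equation}
Indeed, the first matching is fair in $M_\sigma[d']$. The second is fair in $M[d']$, because its occupied vouchers have the same holders as in the first, and no agent wants more contracts than in the first. Lengths are ordered in the same way.

Fix two patterns and consider the probe of $(M^-_{\sigma^-},M^+_{\sigma^+})$. A stack raised in its last phase has $e^-_j<\kappa_j$, so it is occupied in $\out(M^-_{\sigma^-})$. Charge the step to its holder. The charges are independent of eligibility, and each agent is charged at most $L$ times. By the Chernoff bound, the probability that this probe succeeds and charges fewer than $\Delta/(2R)$ steps to eligible agents is at most
\begin{equation}\label{eq:chernoff}
\exp\bigl(-\Delta/(8RL)\bigr)\le\exp(-\delta^{-12}/32).
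\end{equation}

Now define the \emph{double probe}. Run the probe of $(M^-,M^+)$. If it succeeds with final vector $d^1$, let $\sigma^-$ and $\sigma^+$ be the patterns of $\out(M^-)$ and $\out(M^+[d^1])$. Then run the probe of $(M^-_{\sigma^-},M^+_{\sigma^+})$, keeping the entries already read.

The second probe also succeeds. By~\eqref{eq:freeze}, $\out(M^-_{\sigma^-})=\out(M^-)$, so it reaches the same vector $e^-$. A stack raised in the last phase of the first probe has length at least $d^1_j-1$ in $M^+[d^1]$. By~\eqref{eq:freeze}, its depth in $M^+_{\sigma^+}$ is at least $d^1_j$, however the unread positions are filled. So growth lasts for $\Delta$ steps. Let $d^2$ be the final vector and $d^*=\max(d^1,d^2)$. In total, at most $y+4\Delta\le m$ positions are read.

Call a position $(j,t)$ \emph{useful} if
\begin{itemize}
\item[(U1)] in $\out(M^-)$, stack $j$ has an eligible holder and length at most $t$;
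\item[(U2)] in $\out(M^+[d^*])$, stack $j$ has length greater than $t$;
\item[(U3)] no voucher is at $(j,t)$.
\end{itemize}
Suppose that a step of the second probe raises $d_j$ to $t+2$ and is charged to an eligible agent. Then $t+1\ge e^-_j$, which gives (U1). The stack had length $t+1$ just before this step, so Lemma~\ref{lem:monotone} and~\eqref{eq:freeze} give (U2). Condition (U3) excludes at most $D\le\Delta/(4R)$ positions.

Let $p$ be the probability that the double probe succeeds with at least $\Delta/(4R)$ useful positions. Apply Lemma~\ref{lem:reading} and~\eqref{eq:chernoff} to each pair of patterns. The original probe succeeds with probability at most
\[
p+(n+1)^{2D}\exp(-\delta^{-12}/32)\le p+n^{-3}/2.
\]

\textbf{Part 2: many useful positions are unlikely.}
Let $k=61$, and draw a list $V$ of $D+k$ independent vouchers. For a set $X$ of $k$ entries of this list, run the double probe with the vouchers $V\setminus X$. Let $\mathcal E_X$ be the event that it succeeds and that all vouchers of $X$ are at useful positions. Then
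\[
\Pr[\mathcal E_X]\ge p\gamma^k,\qquad\text{where }\gamma=\frac{\Delta}{4RsL}\ge\frac{\delta^8}{16}.
\]
We claim that $\sum_X\Pr[\mathcal E_X]\le1$. This completes the proof, as it gives
\[
p\le\gamma^{-k}\Big/\binom{D+k}{k}\le\Bigl(\frac{k}{\gamma D}\Bigr)^k\le(16k\delta)^k\le n^{-3}/2.
\]

To prove the claim, fix $V$ and the eligible agents. Write $M^\pm(Y)$ for the markets with voucher list $Y$. Define a reading $T$, independent of $X$, as follows. It reads the prefixes of all vouchers in $V$, stack $j_0$ up to its cap if applicable, and the first position of every other stack. While some stack with $d_j<\kappa_j$ is vacant in $M^+(V)[d]$, it raises the first such $d_j$ by one. It gives up if the items run out. Let $d^T$ be its final vector.

We show that every output in $\mathcal E_X$ contains an output of $T$, from which a fixed rule recovers $X$. The claim then follows from Lemma~\ref{lem:reading}, since the sets of outputs of $T$ that yield different $X$ are disjoint. Fix an output in $\mathcal E_X$, and let $C=V\setminus X$ and $\mu=\out(M^+(C)[d^*])$.

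\smallskip
\emph{(a) Adding vouchers of $X$ to $M^+(C)[d^*]$ does not change $\mu$.}
By (U2) and (U3), nobody holds a contract at the position of $x\in X$. By~\eqref{eq:core}, nobody wants the stack contract there. Since contracts at one position are ranked consecutively, nobody wants $x$. The new outcome is at least as good as $\mu$ for all agents, so it uses no voucher of $X$. It is therefore fair in $M^+(C)[d^*]$, and equals $\mu$.

\smallskip
\emph{(b) Every stack with $d^*_j<\kappa_j$ is occupied in $\mu$.}
We can compute $\out(M^-(C)[d^*])$ by resuming deferred acceptance from $\mu$ with at most one free agent: the added agent, or the former holder of $j_0$. The process ends at the first proposal to a vacant object, and an agent's first proposal to a stack is at its cap. So a stack $j\ne j_0$ that is vacant in $\mu$ still has length $d^*_j$ in $M^-(C)[d^*]$. If $d^*_j<\kappa_j$, Lemma~\ref{lem:local} gives $d^*_j<e^-_j$, which is false.

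\smallskip
\emph{(c) The reading $T$ ends with $d^T\le d^*$.}
Suppose that $d\le d^*$ and $d_j=d^*_j<\kappa_j$. If stack $j$ were vacant in $M^+(V)[d]$, it would be vacant in $M^+(V)[d^*]$ by Lemma~\ref{lem:monotone}, contradicting (a) and (b). By (U2), the prefixes of the vouchers in $X$ also lie below $d^*$. Hence $T$ reads only filled positions.

\smallskip
\emph{(d) For $Y\subseteq V$, the same objects are occupied in $M^\pm(Y)[d^T]$ and in $M^\pm(Y)[d^*]$.}
Every stack with $d^T_j<\kappa_j$ is occupied in $M^+(V)[d^T]$, hence in $M^\pm(Y)[d^T]$ by Lemma~\ref{lem:monotone}. So passing to $d^*$ raises no cap of a vacant stack, and all vacant objects stay vacant. The number of occupied objects is the number of agents, so the two sets coincide.

\smallskip
\emph{(e) Recovering $X$.}
Let $O$ be the set of objects occupied in $\mu$, and let $\emptyset\ne Y\subseteq X$. By (a) and Lemma~\ref{lem:monotone}, the outcome $\nu$ of $M^-(C\cup Y)[d^*]$ occupies all of $O$, except for a deleted stack. By counting, it occupies at most one other object. It must use a voucher of $Y$. Otherwise $\nu$ would be fair in $M^-(C)$, so $\nu\preceq\out(M^-(C))$, and by (U1) an eligible agent would want a vacant voucher of $Y$.

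Now start from $Z=V$ and, $k$ times, delete from $Z$ the unique voucher that is occupied in $M^-(Z)[d^T]$ but not in $M^+(V)[d^T]$. By (d) and the previous paragraph, this deletes exactly $X$. The rule uses only the output of $T$, which proves the claim.
\end{proof}

\section{A Strategyproof Mechanism for Monotone Preferences}\label{sec:mechanism}

The mechanism first chooses $5r$ agents uniformly at random and ignores their reports. Following an idea of Green and Laffont~\cite{gl}, these \emph{sinks} will receive what is left over. The other $n'=n-5r=s-r$ agents are \emph{active}. All quantities used by the mechanism are defined for the fixed set of active agents.

\subsection{Choosing the Caps}

For $0\le c\le s$, let $M_c$ be the market of the active agents in which stacks $1,\ldots,c$ have cap $L$ and the others have cap $L_0$. Let $W=\delta^4m$. The \emph{basic run} proceeds as follows.
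\begin{enumerate}
\item Draw the vouchers and the eligible agents. Abort if two vouchers lie on the same stack. Otherwise read the voucher prefixes.
\item Draw independent integers $G_0,\ldots,G_s$ with $\Pr[G_c\ge x]=(1-1/W)^x$ for $x=0,1,\ldots$.
\item For $c=0,1,\ldots$, grow $M_c$, starting for $c\ge1$ from the depths of $M_{c-1}$. Abort if $\sum_jd_j$ reaches $y+2\Delta$. Stop at the first $c$ with $N(M_c)+G_c\ge y$, and return $\out(M_c)$.
\end{enumerate}
The market $M_s$ has at least $r$ vacant stacks, so its size is at least $rL\ge m$. Hence the run stops or aborts. Noisy thresholds are a standard way to mask one participant~\cite{dr}; see also~\cite{gh}.

\begin{lemma}\label{lem:abort}
The basic run aborts with probability $O(\delta^2)$. The same holds if one active agent is removed from all the markets.
\end{lemma}
\begin{proof}
Two vouchers share a stack with probability at most $D^2/s=O(\delta^2)$. There is no abort at $c=0$, since $sL_0\le m/2$. Suppose that the run aborts at $c\ge1$. Let $M^+=M_c$, and let $M^-$ be $M_c$ without stack $c$. However the unread positions are filled, we have $N(M^-)\le N(M_{c-1})<y$ and $N(M^+)\ge y+2\Delta$. Stack $c$ accounts for at most $L\le\Delta$ of the difference. So the probe succeeds if we run it after the abort, and enough items remain to do so. By Lemmas~\ref{lem:reading} and~\ref{lem:influence}, this has probability at most $n^{-3}$ for each $c$.
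\end{proof}

For a nonempty bundle $B$, let $p_a(B)$ be the probability that the basic run returns a matching in which the contract of $a$ has bundle $B$. We compare $p_a$ with a lottery whose caps $a$ cannot influence.

Perform the basic run on the markets $M_c^{-a}$ without $a$. Call it \emph{clean} if it stops, without aborting, at an index $c$ with $N(M_c^{-a})+G_c\ge y+\Delta$. In that case, insert $a$, eligible with probability $1/R$, and compute $\out(M_c)$. By Lemma~\ref{lem:monotone}, this needs no unread position, whatever she reports. Let $q_a(B)$ be the probability that the run is clean and that her contract has bundle $B$.

\begin{lemma}\label{lem:ideal}
The lottery that gives $a$ each bundle $B$ with probability $q_a(B)$, and nothing otherwise, is strategyproof for $a$. Moreover,
\[
\sum_B\bigl(q_a(B)-p_a(B)\bigr)^+\le n^{-2}
\qquad\text{and}\qquad
\sum_B\bigl(p_a(B)-q_a(B)\bigr)^+=O(\delta^2).
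\]
\end{lemma}
\begin{proof}
The run without $a$ does not depend on her report, so the first claim follows from Fact~\ref{fact:da}.

Suppose that this run is clean and stops at $c$. We have $N(M_{c'})\le N(M_{c'}^{-a})$ for all $c'\le c$. If $N(M_c)+G_c\ge y$, then the basic run with $a$, on the same table and random inputs, also stops at $c$ and reads only filled positions. By Lemma~\ref{lem:reading}, this case contributes at most $p_a(B)$ to $q_a(B)$. Otherwise $N(M_c)<y$ and $N(M_c^{-a})-N(M_c)>\Delta$. The output then contains a successful probe of $(M_c,M_c^{-a})$. By Lemmas~\ref{lem:reading} and~\ref{lem:influence}, this case has total probability at most $(s+1)n^{-3}\le n^{-2}$. This proves the first inequality.

As $G_c$ is memoryless, a run that stops at $c$ fails to be clean with conditional probability at most $\Delta/W=O(\delta^2)$. Together with Lemma~\ref{lem:abort}, this gives $\sum_Bq_a(B)=1-O(\delta^2)$. The second inequality now follows from the first and from $\sum_Bp_a(B)\le1$.
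\end{proof}

\subsection{The Mechanism}

Let $\alpha=(1-\delta)R/(R+1)$. We will give each nonempty bundle $B$ to each active agent $a$ with probability exactly $\alpha q_a(B)$. To \emph{offer} $B$ to $a$ means to give it to her with probability $\min(1,q_a(B)/p_a(B))$, and otherwise to \emph{cancel} the offer and give her nothing. The mechanism takes one of three branches.

\paragraph{Main branch (probability $\alpha$).}
Perform the basic run. Unless it aborts, offer the holder of each stack the bundle of her contract. Holders of vouchers get nothing.

\paragraph{Voucher branch (probability $\alpha/R$).}
Put each active agent independently and uniformly in one of $R$ classes. Cut $R$ disjoint blocks of $DL$ items from a uniformly random order of the items. Perform $R$ basic runs. In run $\rho$, class $\rho$ is eligible, and the voucher prefixes are filled from block $\rho$ in order. Later positions receive uniformly random items not yet used \emph{in that run}. Each run has the distribution of the basic run. In every run that does not abort, offer the holder of each voucher the bundle of her contract. These bundles are disjoint, and each agent receives at most one offer.

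\paragraph{Correction branch (probability $\delta$).}
Choose one active agent $a$ uniformly. Give her $B$ with probability $n'\alpha\,(q_a(B)-p_a(B))^+/\delta$. By Lemma~\ref{lem:ideal}, these numbers sum to at most~1.

\paragraph{Remaining items.}
In the last two branches, and after an abort, all remaining items go to one sink. In the main branch, for each stack with $\ell_j<\kappa_j$, the item at $(j,\ell_j+1)$ is \emph{withheld}. Such stacks are occupied, so at most $n'$ items are withheld.

Call a set \emph{harmless} if every active agent weakly prefers the bundle of her contract to it. A \emph{parcel} is a set that is harmless after the removal of at most one item. By~\eqref{eq:core}, every prefix $B(j,\ell_j)$ is a parcel. Call an item \emph{spare} if it is not at a position $(j,t)$ with $t\le e_j$. We split the spare items into as few parcels as possible, and add to this collection each prefix $B(j,\ell_j)$ that no active agent received. If the collection has at most $5r$ parcels, they go to different sinks. Otherwise they all go to one sink.

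\begin{example}[Example~\ref{ex:running} continued]
Item $i_2$ is withheld. If it went to the holder of stack 1, then $a_1$ could overstate her utility for $i_1$, win the tie at length 1, and obtain $\{i_1,i_2\}$ instead of $\{i_4\}$.
\end{example}

\begin{lemma}\label{lem:sp}
The mechanism is strategyproof.
\end{lemma}
\begin{proof}
Condition on the set of sinks. Their reports are not used. For an active agent, write $p_a=p_a^{\mathrm{st}}+p_a^{\mathrm{v}}$, according to whether her contract is with a stack or a voucher. She is offered $B$ with probability $\alpha p_a^{\mathrm{st}}(B)+(\alpha/R)\,R\,p_a^{\mathrm{v}}(B)=\alpha p_a(B)$. So she receives $B$ with probability
\[
\alpha\min\bigl(p_a(B),q_a(B)\bigr)+\alpha\bigl(q_a(B)-p_a(B)\bigr)^+=\alpha q_a(B).
\]
This holds at every reported profile, and Lemma~\ref{lem:ideal} concludes the proof.
\end{proof}

\subsection{Fairness Analysis}

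The spare items are a small fraction of all items, but they may be valuable. We must show that the sinks can share them without attracting envy. We use the following consequence of the spectrum of the Kneser graph.

\begin{fact}[\cite{lovasz}]\label{fact:kneser}
Let $(A,B)$ be a uniformly random pair of disjoint $k$-subsets of a set $U$, where $|U|\ge2k$. Every real function $f$ on $k$-subsets satisfies $\Cov(f(A),f(B))\le\frac{k}{|U|-k}\Var f(A)$.
\end{fact}

\begin{lemma}\label{lem:parcels}
With probability $1-O(\delta)$, the basic run does not abort and its spare items can be split into at most $2r$ parcels.
\end{lemma}
\begin{proof}
Let $K$ be the market $M_0$ without vouchers. Its depths are at most those of $M_0$. Growing $K$ before the basic run therefore changes neither the non-aborted outputs nor their probabilities. We use this order of reading, and draw the items from a uniformly random permutation.

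Let $z=\lceil3W\ln n\rceil$. With probability at least $1-1/n$, all $G_c$ are at most $2W\ln n$. A run that stops then leaves at most $10\Delta+2W\ln n\le z$ items unread. The other spare items lie in voucher prefixes, which have at most $DL\le z$ positions. So the spare items are covered by two \emph{groups}: the $z$ items that follow those read by $K$, and the last $z$ items.

Call a set \emph{safe} if every active agent weakly prefers her bundle in $\out(K)$ to it. Safe sets are harmless by Lemma~\ref{lem:monotone}. Let $F$ be the event that one of the groups cannot be split into at most $r$ sets, each safe after the removal of one item. Subsets of parcels are parcels, so it suffices to prove $\Pr[F]=O(\delta)$.

\smallskip
\emph{Setting aside a vacant stack.}
Exactly $r$ stacks are vacant in $K$. The stacks play symmetric roles, since filled prefixes are distinct bundles and stack indices break no ties between them. Thus
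\begin{equation}\label{eq:symmetry}
\Pr[F]=\frac sr\,\Pr[F\text{ and stack $s$ is vacant in $K$}].
\end{equation}
If stack $s$ is vacant, then $K$ has the same outcome as the market $K'$ without it. To bound the right-hand side, we may therefore grow $K'$ first, define safety by $\out(K')$, and then read stack $s$. Let $U$ be the set of items unread after growing $K'$, so that $|U|\ge m/2$. Let $\theta$ be the fraction of safe $L_0$-subsets of $U$. A vacant stack is safe, so the probability that $\theta<\delta^2$ and stack $s$ is vacant is at most $\delta^2$.

\smallskip
\emph{Splitting a group when $\theta\ge\delta^2$.}
Condition on the reading of $K'$ only. Each group is a uniformly random sequence of $z$ items of $U$. Draw items of $U$ one by one, closing the current set as soon as it is unsafe or has $L_0$ items. Each set is safe without its last item.

Let $\theta_t$ be the fraction of safe $L_0$-subsets among the items left after $t$ draws. This is a martingale starting at $\theta$. A set opened at time $t\le z$ reaches $L_0$ items with conditional probability at least $\theta_t$. Consider $\lfloor n/2\rfloor$ disjoint blocks of $L_0$ items at the end of the order of $U$; they avoid the first $z$ draws. Then $\theta_z$ is the conditional expectation of the fraction of safe blocks. By Fact~\ref{fact:kneser},
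\[
\Var\theta_z\le\theta\Bigl(\frac1{\lfloor n/2\rfloor}+\frac1{n-1}\Bigr)\le\frac{4\theta}n.
\]
By Kolmogorov's inequality, $\theta_t\ge\theta/2$ for all $t\le z$, except with probability $16/(\theta n)$.

While this lower bound holds, each new set reaches $L_0$ items with conditional probability at least $\theta/2$. It is enough that $r\theta/4$ of the first $r$ sets do so, because $r\theta L_0/4\ge\delta^3m/16>z$. By the Chernoff bound, the first $r$ sets fail to cover the group with probability at most $16/(\theta n)+e^{-r\theta/16}=O(\delta^2)$.

Adding the two cases in~\eqref{eq:symmetry} gives $\Pr[F]\le(s/r)\,O(\delta^2)=O(\delta)$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $n$ and $m$, there is a strategyproof mechanism for monotone preferences that always leaves fewer than $n$ items unallocated and has the following properties at every profile.
\begin{enumerate}
\item For each agent, the allocation is EF1 with probability $1-O(n^{-1/20})$.
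\item With probability $1-O(n^{-1/20})$, it is EF1 for all but $O(n^{19/20})$ agents simultaneously.
\end{enumerate}
\end{theorem}
\begin{proof}
For bounded $n$ the two properties are vacuous, and a fixed complete allocation suffices. If $m<2n$, give one fixed item to each of $\min(m,n)$ agents.

Otherwise use the mechanism above. It is strategyproof by Lemma~\ref{lem:sp}, and withholds at most $n'<n$ items. In the main branch, a given agent's offer is cancelled with probability $O(\delta^2)$, by Lemma~\ref{lem:ideal}. By Markov's inequality, more than $r$ offers are cancelled with probability $O(\delta)$.

So, with probability $1-O(\delta)$, the main branch is taken, the run does not abort, at most $r$ offers are cancelled, and the spare items form at most $2r$ parcels. At most $r+D\le2r$ stacks are vacant. The sinks thus share at most $5r$ parcels, and every bundle in the allocation is a parcel. The allocation is then EF1 for each agent who receives the bundle of her contract. This excludes only the $5r$ sinks, at most $D$ voucher holders, and at most $r$ agents with cancelled offers. Finally, a given agent is a sink, is eligible, or has her offer cancelled with probability $O(\delta)$.
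\end{proof}

\section{Allocating All Items under Additive Utilities}

With additive utilities, only the probability of receiving each item matters for incentives. We use this to spread the withheld items, at most one per agent.

\begin{theorem}\label{thm:additive}
For all $n$ and $m$, there is a mechanism for nonnegative additive utilities that is truthful in expectation, always allocates every item, and at every profile is EF2 for each agent with probability $1-O(n^{-1/20})$.
\end{theorem}
\begin{proof}
If $n$ is bounded or $m<2n$, a fixed allocation with balanced bundle sizes suffices. Otherwise consider the mechanism of Theorem~\ref{thm:main}. Let $S$ be its set of sinks and $H$ its set of withheld items. For an item $i$ and an agent $a$, put
\[
\beta_i=\Pr[i\in H],\qquad \beta_i^a=\Pr[i\in H\mid a\in S].
\]
The number $\beta_i^a$ does not depend on the report of $a$. Since $|S|$ is fixed, $\sum_a\beta_i^a=n\beta_i$.

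Let $A_i$ be the set of agents with $\beta_i^a<\beta_i-\delta$, and let $\sigma=5r/n$. By the Cauchy--Schwarz inequality,
\[
\sigma\delta|A_i|\le\bigl|\Cov(\mathbf 1_{i\in H},|A_i\cap S|)\bigr|\le\sqrt{\sigma|A_i|}.
\]
Hence $|A_i|\le1/(\sigma\delta^2)\le r$.

After running the mechanism, divide each $i\in H$ equally among the agents outside $A_i$. Each agent has total load at most $n'/(n-r)\le1$. By the integrality of the bipartite matching polytope, this division is realized by a lottery that assigns all of $H$ and gives each agent at most one extra item. Let $x_{ai}$ be the overall probability that $a$ receives $i$ as an extra item. Then $\sum_ax_{ai}=\beta_i$ and
\[
x_{ai}\le\frac{\beta_i^a+\delta}{n-r}\le\frac{\beta_i^a+3\delta}{n}=:z_{ai}.
\]
As $\sum_az_{ai}=\beta_i+3\delta$, the numbers $(z_{ai}-x_{ai})/(3\delta)$ form a probability distribution over the agents.

With probability $1/(1+3\delta)$, run the mechanism and assign the extra items. Otherwise assign every item $i$ according to this distribution. All items are allocated in both cases. Let $u_a$ be the true utility of $a$, and let $U_a$ be her expected utility in the mechanism of Theorem~\ref{thm:main} at the reported profile. Her expected utility is now
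\[
\frac1{1+3\delta}\Bigl(U_a+\sum_iz_{ai}u_a(i)\Bigr).
\]
The sum does not depend on her report, and truthful reporting maximizes $U_a$. Finally, adding at most one item to each bundle turns EF1 for $a$ into EF2 for $a$.
\end{proof}

\section{Conclusion and Future Work}

Exact strategyproofness is compatible with EF1 for almost all agents, for arbitrary monotone preferences, while fewer than $n$ items are withheld. For additive utilities, nothing needs to be withheld if we ask for EF2 and truthfulness in expectation. Neither result assumes anything about the profile or the number of items.

Several questions remain. The main one is whether a complete mechanism that is truthful in expectation can be EF1, or even EF2, for all agents in every outcome. In our mechanisms an unlucky agent may receive nothing, the withheld items may be valuable, and there is no Pareto guarantee. The constants are large, and we have not optimized the exponent $1/20$. Lastly, the basic run uses polynomially many comparisons of bundles, but we obtain $p_a$, $q_a$ and the $\beta_i^a$ by enumeration, and we do not claim a polynomial-time implementation of the full mechanisms.

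\begin{thebibliography}{99}\small
\bibitem{abcm} G. Amanatidis, G. Birmpas, G. Christodoulou and E. Markakis. Truthful allocation mechanisms without payments: characterization and implications on fairness. \emph{EC}, 2017.
\bibitem{ab} E. Azevedo and E. Budish. Strategy-proofness in the large. \emph{Review of Economic Studies}, 2019.
\bibitem{aziz} H. Aziz, S. Bouveret, J. Lang and S. Mackenzie. Complexity of manipulating sequential allocation. \emph{AAAI}, 2017.
\bibitem{bfm} M. Babaioff, U. Feige and N. Manaker Morag. Truthful-in-expectation mechanisms for MMS approximation. arXiv:2604.27211.
\bibitem{bt} X. Bu and B. Tao. Truthful and almost envy-free mechanism of allocating indivisible goods: the power of randomness. arXiv:2407.13634.
\bibitem{budish} E. Budish. The combinatorial assignment problem: approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 2011.
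\bibitem{cg} M. Campi and S. Garatti. The exact feasibility of randomized solutions of uncertain convex programs. \emph{SIAM Journal on Optimization}, 2008.
\bibitem{dg} G. Demange and D. Gale. The strategy structure of two-sided matching markets. \emph{Econometrica}, 1985.
\bibitem{dr} C. Dwork and A. Roth. \emph{The Algorithmic Foundations of Differential Privacy}. Now Publishers, 2014.
\bibitem{eev} F. Echenique, A. Erlanson and A. Vakarova. Fairness and incentives in combinatorial assignment. arXiv:2611.31557.
\bibitem{ee} A. Erdil and H. Ergin. What's the matter with tie-breaking? Improving efficiency in school choice. \emph{American Economic Review}, 2008.
\bibitem{fg} M. Flammini and H. Gilbert. Parameterized complexity of manipulating sequential allocation. arXiv preprint, 2019.
\bibitem{gs} D. Gale and L. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 1962.
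\bibitem{gw} B. G\"artner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete \& Computational Geometry}, 2001.
\bibitem{gh} A. Goldberg and J. Hartline. Competitiveness via consensus. \emph{SODA}, 2003.
\bibitem{gl} J. Green and J.-J. Laffont. \emph{Incentives in Public Decision-Making}. North-Holland, 1979.
\bibitem{hpz} D. Halpern, A. Psomas and S. Zhang. Truthful fair division under stochastic valuations. arXiv:2602.12359.
\bibitem{hm} J. Hatfield and P. Milgrom. Matching with contracts. \emph{American Economic Review}, 2005.
\bibitem{kc} A. Kelso and V. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 1982.
\bibitem{lipton} R. Lipton, E. Markakis, E. Mossel and A. Saberi. On approximately fair allocations of indivisible goods. \emph{EC}, 2004.
\bibitem{lw} N. Littlestone and M. Warmuth. Relating data compression and learnability. Technical report, 1986.
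\bibitem{lovasz} L. Lov\'asz. On the Shannon capacity of a graph. \emph{IEEE Transactions on Information Theory}, 1979.
\bibitem{mtw} M. Ma, B. Tao and F. Wang. Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670.
\bibitem{ntv1} T. Nguyen, A. Teytelboym and S. Vardi. Dynamic combinatorial assignment. arXiv:2303.13967.
\bibitem{ntv2} T. Nguyen, A. Teytelboym and S. Vardi. Efficiency, envy, and incentives in combinatorial assignment. arXiv:2509.13198.
\bibitem{sy} N. Sun and Z. Yang. A general strategy proof fair allocation mechanism. \emph{Economics Letters}, 2003.
\bibitem{ty} B. Tao and M. Yang. Fair and almost truthful mechanisms for additive valuations and beyond. arXiv preprint, 2023.
\bibitem{xl} M. Xiao and J. Ling. Algorithms for manipulating sequential allocation. \emph{AAAI}, 2020.
\end{thebibliography}

\end{document}
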